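\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KTS}{\mathrm{KTS}}
\newcommand{\STS}{\mathrm{STS}}
\newcommand{\AG}{\mathrm{AG}}

\title{Weak colourings of Kirkman triple systems:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\em chromatic number} of a triple system is the least number of colours that can be given to its points so that every triple sees at least two of them.
Burgess, Cavenagh, Danziger and Pike proved that every order $v\equiv 3\pmod 6$ admits a Kirkman triple system with a rainbow $3$-colouring, and that every $\delta\geq 3$ is the chromatic number of infinitely many Kirkman triple systems.

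We give short proofs of both theorems. They can be checked by hand and assume no existence or embedding theorem for designs, not even the existence of Kirkman triple systems. The same argument gives $\delta$-chromatic Kirkman triple systems of all sufficiently large orders $v\equiv 3\pmod 6$, as those authors conjectured.
\end{abstract}

\section{Introduction}

A {\em Steiner triple system} $\STS(v)$ consists of $v$ {\em points} and a collection of $3$-sets of points, called {\em triples}, which covers each pair of points exactly once. A set of triples that partitions the points is a {\em parallel class}. An $\STS(v)$ whose triples have been partitioned into parallel classes, necessarily $(v-1)/2$ of them, is a {\em Kirkman triple system} $\KTS(v)$. The possible orders are the integers $v\equiv 3\pmod 6$, by a theorem of Lu and of Ray-Chaudhuri and Wilson~\cite{RCW}.

A colouring of the points of a design is {\em weak} if it makes no block monochromatic. The fewest colours in a weak colouring of $S$ is the {\em chromatic number} $\chi(S)$, and $S$ is {\em $\delta$-chromatic} if $\chi(S)=\delta$. A Kirkman triple system is {\em rainbow} if it has a weak $3$-colouring together with a parallel class, the {\em rainbow class}, each of whose triples carries all three colours.

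It is well known that two colours never suffice when $v>3$. Indeed, if a weak $2$-colouring has a colour class of size $a$, then counting the pairs with two colours gives $v(v-1)/3=a(v-a)\leq v^2/4$, whence $v\leq 4$. On the other hand, de Brandes, Phelps and R\"odl~\cite{dBPR} found $\delta$-chromatic Steiner triple systems of all large admissible orders for each $\delta\geq 3$. Analogues are known for other block designs~\cite{HP} and for group divisible designs~\cite{GDD}. For Kirkman triple systems, Burgess, Cavenagh, Danziger and Pike obtained the following two results.

\begin{theorem}[\cite{BCDP}]\label{main1}
A rainbow $\KTS(v)$ exists whenever $v\equiv 3\pmod 6$. Apart from the single triple $\KTS(3)$, it has chromatic number $3$.
\end{theorem}

\begin{theorem}[\cite{BCDP}]\label{main2}
Every integer $\delta\geq 3$ is the chromatic number of a $\KTS(v)$ for infinitely many $v$.
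\end{theorem}

The proof of Theorem~\ref{main1} in~\cite{BCDP} rests on the existence theorem for Kirkman frames of type $g^um^1$~\cite{GRS,WG}, and on lists of starter blocks for the orders $21$, $33$, $39$, $57$ and $69$. Our proof, in Sections~\ref{small} and~\ref{frames}, retains from~\cite{BCDP} the idea of tripling a frame and filling its groups with rainbow systems. The new point is that two coloured frames, of types $6^4$ and $6^5$, are enough to drive an induction on the order, and that the second comes directly from a formula of Moore~\cite{Moore}. This removes the need for the frame theorem. The lists shrink to two small tables.

The proof of Theorem~\ref{main2} in~\cite{BCDP} combines the theorem of~\cite{dBPR}, two embedding theorems for quadruple systems and a case analysis of coloured transversal designs. In Section~\ref{arbitrary} we instead triple an affine space and alter it nine triples at a time. The chromatic number starts at $3$, ends large, and never rises by more than one. Interpolating in this way is a known device for designs that need not be resolvable; see~\cite{dBPR,HP}. One more paragraph then proves Conjecture~7.3 of~\cite{BCDP}, and with it Conjecture~7.2, which is the case $\delta=4$.

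\begin{theorem}\label{main3}
For each $\delta\geq 3$, a $\delta$-chromatic $\KTS(v)$ exists for all sufficiently large $v\equiv 3\pmod 6$.
\end{theorem}

\section{Tripling and small orders}\label{small}

We write $x_i$ for $(x,i)$, where $i\in\Z_3$. For a triple $B=\{x,y,z\}$ and $c\in\Z_3$, put
\[
B[c]=\big\{\{x_i,y_j,z_k\}\mid i+j+k=c\big\}.
\]
These nine triples cover once each pair lying over two different points of $B$. Their orbits under adding $1$ to all subscripts are three partitions of $B\times\Z_3$. If $c\neq 0$, none of them has three equal subscripts.

Now let $S$ be an $\STS(n)$ and let $c$ be a function from its triples to $\Z_3$. The sets $B[c(B)]$, together with the {\em vertical} triples $\{x_0,x_1,x_2\}$, form an $\STS(3n)$ which we call $S[c]$. The constant functions give $S[0]$ and $S[1]$.

\begin{lemma}\label{triple}
If $S$ is a $\KTS(n)$, then every $S[c]$ is a $\KTS(3n)$. Moreover $S[1]$ is rainbow, and $S[0]$ contains a copy of $S$.
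\end{lemma}

\begin{proof}
Each parallel class of $S$ lifts to three parallel classes, and the vertical triples form one more. Colouring by subscripts makes $S[1]$ rainbow. In $S[0]$, the points with subscript $0$ carry a copy of $S$.
\end{proof}

\begin{lemma}\label{smallorders}
Rainbow Kirkman triple systems of orders $15$, $21$ and $39$ exist.
\end{lemma}

\begin{proof}
For order $15$ we use the classical system $\mathrm{PG}(3,2)$. Its point set is $\Z_{15}$ and its triples are
\[
A_t=\{t,t+1,t+4\},\qquad B_t=\{t,t+2,t+8\},\qquad \{t,t+5,t+10\}.
\]
Reduction modulo $3$ is a weak colouring, and the triples of the last kind form a rainbow class. The set $P=\{B_0,A_3,A_5,A_{10},A_{12}\}$ is a parallel class. Its translates by $0$, $1$ and $4$ use the $B_t$ with $t\in\{0,1,4\}$ and the $A_t$ with $t\notin\{0,2,8\}$. Since $2A_t=B_{2t}$ and $2B_t=A_{2t}$, multiplying these three classes by $2$ gives three classes which use the remaining triples.

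For orders $21$ and $39$, let $S$ be the cyclic $\STS(n)$ on $\Z_n$ with base block $(0,1,3)$ if $n=7$, and base blocks $(0,2,8)$ and $(0,3,4)$ if $n=13$. Under translation by $\Z_n$, the non-vertical triples of $S[0]$ fall into orbits
\[
\big\{\{t_i,(t+a)_j,(t+b)_k\}\mid t\in\Z_n\big\},
\]
one for each base block $(0,a,b)$ and each pattern $ijk$ with $i+j+k=0$. The following table selects at most one triple from each orbit, by giving its value of $t$.
\[
\begin{array}{cc|ccccccccc}
n&(0,a,b)&000&111&222&012&120&201&021&102&210\\ \hline
7&(0,1,3)&3&5&2&1&-&-&0&4&6\\ \hline
13&(0,2,8)&10&2&4&1&1&1&11&0&5\\
13&(0,3,4)&4&8&7&-&-&-&-&-&2
\end{array}
\]
For each $n$ the selected triples form a parallel class; take its $n$ translates. Each orbit marked by a dash has three different subscripts, so is itself a parallel class. With the vertical class, this makes $S[0]$ a $\KTS(3n)$.

Define $f:\Z_n\to\Z_3$ to be $2$ on $\{0,1\}$, to be $1$ on $\{3\}$ if $n=7$ and on $\{2,6,8,10,11\}$ if $n=13$, and to be $0$ elsewhere. By inspection $f$ takes exactly two values on each triple of $S$; that is, $f$ is a bicolouring in the sense of~\cite{CDR}. Hence its sum over each triple is nonzero. Give $x_i$ the colour $i+f(x)$. The vertical class is then rainbow, and the colours on any other triple have nonzero sum, so are not all equal.
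\end{proof}

\section{Constructions via balanced frames}\label{frames}

In this section we prove Theorem~\ref{main1}. A {\em $K$-GDD} is a point set $V$, partitioned into at least two {\em groups}, together with {\em blocks} whose sizes lie in $K$, such that two points lie in exactly one block if they are in different groups and in no block otherwise. It has {\em type} $g^uh^w$ if it has $u$ groups of size $g$ and $w$ of size $h$. We write $k$-GDD when $K=\{k\}$.

\begin{definition}
A {\em frame} is a $3$-GDD whose triples are partitioned into {\em partial classes}, each of which partitions $V\setminus G$ for some group $G$. A frame is {\em balanced} if it has a weak $3$-colouring in which the three colours occur equally often on every group.
\end{definition}

In a frame, exactly $|G|/2$ partial classes miss the group $G$. To see this, suppose there are $N$ partial classes, of which $N_G$ miss $G$. Counting the triples on a point of $G$ gives $N-N_G=(|V|-|G|)/2$. Summing over the groups gives $N=|V|/2$, and so $N_G=|G|/2$. In particular, the group sizes of a balanced frame are multiples of $6$.

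\begin{example}\label{twoframes}
Deleting a point from the affine plane of order $3$ gives a frame of type $2^4$. The translates of $\{0,1,7\}$ and $\{0,2,5\}$ in $\Z_{16}$ give a frame of type $4^4$. Here the groups are the residue classes modulo $4$, and the translates of any one triple by multiples of $4$ form a partial class.
\end{example}

Without the colours, the next three lemmas are standard frame constructions; see Stinson~\cite{Stinson}. The first two are combined in~\cite[Theorem~3.4]{BCDP}.

\begin{lemma}\label{fill}
Suppose that there is a balanced frame on $6m$ points, and a rainbow $\KTS(|G|+3)$ for each of its groups $G$. Then there is a rainbow $\KTS(6m+3)$.
\end{lemma}

\begin{proof}
Add a set $I$ of three new points, one of each colour. Place the rainbow $\KTS(|G|+3)$ on $G\cup I$ so that the colours agree and $I$ is a triple of its rainbow class. Join its other $|G|/2$ classes, one to one, to the partial classes missing $G$. The union of the rainbow classes, with $I$ taken once, is the required rainbow class.
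\end{proof}

\begin{lemma}\label{tripleframe}
A frame of type $g^u$ yields a balanced frame of type $(3g)^u$.
\end{lemma}

\begin{proof}
Replace each group $G$ by $G\times\Z_3$ and each triple $B$ by $B[1]$, and colour by subscripts. Each partial class lifts to three partial classes.
\end{proof}

\begin{lemma}\label{weight}
Let $W$ be a finite set. Suppose that for every block $B$ of a GDD we are given a frame on $B\times W$ with groups $\{x\}\times W$, $x\in B$. Then the union of these frames is a frame with groups $G\times W$, where $G$ runs over the groups of the GDD.
\end{lemma}

\begin{proof}
The union is clearly a $3$-GDD with these groups. Fix a point $x$, in the group $G$ say. For each block $B$ on $x$, number the $|W|/2$ partial classes of its frame which miss $\{x\}\times W$. The sets $B\setminus\{x\}$ partition $V\setminus G$, so the classes with any given number combine to partition $(V\setminus G)\times W$. As $x$ varies, every triple is used once.
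\end{proof}

\begin{lemma}\label{ingredients}
Balanced frames of types $6^4$, $6^5$, $6^9$ and $6^818^1$ exist.
\end{lemma}

\begin{proof}
For type $6^4$, apply Lemma~\ref{tripleframe} to the frame of type $2^4$. For the others we construct $3$-coloured $4$-GDDs of types $3^5$, $3^9$ and $3^89^1$ in which the colours occur equally often on each group, and no colour occurs more than twice on a block. We then apply Lemma~\ref{weight} with the frame of type $2^4$, giving $(x,w)$ the colour of $x$. Every triple lies over three points of a block, so the resulting frame is balanced. (This step is used with four colours in~\cite[Lemma~4.1]{BCDP}.) In all three GDDs the colour of a point is its subscript.

\smallskip
{\em Types $3^5$ and $3^9$.} We use Moore's construction~\cite{Moore}. Let $q\in\{5,9\}$, choose $e\in\F_q$ with $e^2=-1$, and let $s$ run over coset representatives of $H=\{\pm1,\pm e\}$ in $\F_q^*$. Take the groups $\{x\}\times\Z_3$ and the blocks
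\[
\{(x+s)_i,\ (x-s)_i,\ (x+es)_{i+1},\ (x-es)_{i+1}\}\qquad (x\in\F_q,\ i\in\Z_3).
\]
The differences within one subscript form the cosets $2sH$, and the differences from one subscript to the next form the cosets $(1+e)sH$. In each case these partition $\F_q^*$, as required.

\smallskip
{\em Type $3^89^1$.} Take {\em plain} points $k_i$ and {\em primed} points $k'_i$ for $k\in\Z_4$, and {\em Greek} points $\alpha_i,\beta_i,\gamma_i$, where $i\in\Z_3$. The groups are the sets $\{k\}\times\Z_3$, the sets $\{k'\}\times\Z_3$ and the set of Greek points. Let $\rho$ add $1$ to every subscript. Let $\tau$ negate every subscript and add $1$ to $k$, leaving primes and Greek letters unchanged. These permutations generate a group $\Gamma$ of order $12$ which permutes the colour classes. The blocks are the images under $\Gamma$ of the eight sets in the table below. The last two sets have three images each, since $\tau$ and $\rho$ send each of them to the same set. So there are at most $78$ blocks. There are $468=6\cdot 78$ pairs in different groups, and it suffices to show that all are covered.

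Give an ordered pair $(k_i,l_j)$, with or without primes, the label $dh$, where $d=l-k\in\Z_4$ and $h=(-1)^k(j-i)\in\Z_3$. In a {\em mixed} pair (one plain point, one primed) the plain point comes first. Give the pair formed by $k_i$ or $k'_i$ and a Greek point with subscript $j$ the label $(-1)^k(i-j)$. The group $\Gamma$ preserves labels, and is transitive on the plain points and on the primed points. Hence pairs of the same kind and label (and the same Greek letter, if any) lie in one orbit.
\[
\begin{array}{l|cc|ccc}
&\text{Greek--plain}&\text{Greek--primed}&\text{plain}&\text{primed}&\text{mixed}\\ \hline
\{\alpha_0,0_0,2_1,2'_1\}&0,1&1&21&&21,\,00\\
\{\alpha_0,0'_0,3_1,1'_1\}&2&0,2&&11&11,\,20\\
\{\beta_0,0_0,1_1,0'_1\}&0,2&1&11&&01,\,30\\
\{\beta_0,0'_0,1_2,2'_2\}&1&0,2&&22&32,\,10\\
\{\gamma_0,0_0,1'_2,2'_2\}&0&1,2&&10&12,\,22\\
\{\gamma_0,0'_0,0_1,1_1\}&1,2&0&10&&02,\,31\\
\{0_0,2_0,1_2,3_2\}&&&20,\,12&&\\
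\{0'_0,2'_0,1'_2,3'_2\}&&&&20,\,12&
\end{array}
\]
Each Greek letter has all three labels in both of its columns, and all twelve mixed labels occur. Two plain or two primed points in different groups can be ordered so that $d\in\{1,2\}$, and reversing the order exchanges the labels $21$ and $22$. So these pairs are covered too.
\end{proof}

We now use the familiar truncation of transversal designs.

\begin{lemma}\label{large}
A $\{4,5\}$-GDD yields a balanced frame whose groups are six times as large. In particular, if $t\geq 4$ is a prime power or is coprime to $6$, and $0\leq s\leq t$, then there is a balanced frame of type $(6t)^4(6s)^1$, the last group being absent if $s=0$.
\end{lemma}

\begin{proof}
Let $W$ have two points of each colour, and give $(x,w)$ the colour of $w$. Apply Lemma~\ref{weight}, placing balanced frames of types $6^4$ and $6^5$ so that the colours agree. This proves the first statement.

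For the second, let $R$ be $\F_t$ or $\Z_t$ as appropriate, and choose $a_1,\dots,a_4\in R$ with invertible differences (in $\Z_t$, take $0,1,2,3$). The tuples $(x+a_1y,\dots,x+a_4y,y)$ with $x,y\in R$ are the blocks of a $5$-GDD on five copies of $R$. Deleting $t-s$ points from one group leaves a $\{4,5\}$-GDD of type $t^4s^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
We construct a rainbow $\KTS(6m+3)$ by induction on $m$, the case $m=0$ being a single triple. If $m\equiv 1\pmod 3$, then a $\KTS(2m+1)$ exists by induction, and Lemma~\ref{triple} applies. Lemma~\ref{smallorders} deals with $m=2,3,6$. For any other $m$, by Lemma~\ref{fill} and induction, we need only find a balanced frame on $6m$ points.
\begin{itemize}
\item For $m=5,9,11$, use Lemma~\ref{ingredients}.
\item For $m=8,12,15,27$, apply Lemma~\ref{tripleframe} to the frames of types $4^4$, $6^4$, $6^5$, $6^9$.
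\item For $m=14,26$, apply Lemma~\ref{large} to the $4$-GDD of type $2^{m/2}$ formed by the translates of $\{0,1,4,6\}$ in $\Z_{14}$, or of $\{0,1,3,9\}$ and $\{0,4,11,16\}$ in $\Z_{26}$.
\item For $m\geq 16$ with $m\neq 26,27$, apply Lemma~\ref{large} with $4t\leq m\leq 5t$ and $s=m-4t$. If $m\leq 80$, one of $t=4,5,7,9,11,13,16$ will do. If $m>80$, the interval $[m/5,m/4]$ contains four consecutive integers, and one of them is coprime to $6$.
\end{itemize}
This covers every $m$. The claim about the chromatic number follows from the count in the introduction.
\end{proof}

\section{Systems with a prescribed chromatic number}\label{arbitrary}

The lines of $\F_3^n$, grouped by direction, form a $\KTS(3^n)$ denoted $\AG(n,3)$. The next lemma is a special case of the Hales--Jewett theorem~\cite{HJ}. We include the standard argument for completeness.

\begin{lemma}\label{affine}
For every $r\geq 1$ we have $\chi(\AG(n,3))>r$ for all sufficiently large $n$.
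\end{lemma}

\begin{proof}
An {\em $N$-cube} is a set $\{a+\sum\varepsilon_id_i\mid\varepsilon\in\{0,1\}^N\}$ with $d_1,\dots,d_N$ linearly independent. Suppose that every $r$-colouring of $\F_3^n$ has a monochromatic $N$-cube, and let $3^k>r^{3^n}$. In any $r$-colouring of $\F_3^n\times\F_3^k$, two of the layers $\F_3^n\times\{p\}$ are coloured identically, and this gives a monochromatic $(N+1)$-cube. So for each $N$, monochromatic $N$-cubes are unavoidable in high enough dimension.

Now use induction on $r$, the case $r=1$ being trivial. Let $\chi(\AG(N-1,3))>r-1$, and take a monochromatic $N$-cube, red say, in an $r$-coloured space. Consider the copy of $\AG(N-1,3)$ formed by the points $a+\sum\varepsilon_id_i$ with $\varepsilon\in\F_3^N$ and $\varepsilon_N=2$. If it has no red point, it contains a monochromatic line. If it has a red point, then changing every $2$ in $\varepsilon$ to $0$, or every $2$ to $1$, gives two points of the cube which complete a red line.
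\end{proof}

\begin{lemma}\label{switch}
Let $K'$ be obtained from a Steiner triple system $K$ by replacing an $\STS(9)$ contained in $K$ with another on the same nine points. Then $\chi(K')\leq\chi(K)+1$.
\end{lemma}

\begin{proof}
Take a weak colouring of $K$ with $\chi(K)$ colours. No five of the nine points have the same colour. Otherwise their ten pairs would all be completed to triples by the other four points, each of which can complete at most two.

The monochromatic triples of $K'$ lie within the nine points. Any two triples cover at least five points, so these triples have different colours. They are therefore disjoint, and there are at most three. Choose a point from each. If there are three, choose the last point so that it does not form a triple of $K'$ with the first two. Giving the chosen points one new colour yields a weak colouring of $K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
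Let $S=\AG(n,3)$, where $n$ is any integer large enough that $\chi(S)\geq\delta$. By Lemma~\ref{triple}, each $S[c]$ is a $\KTS(3^{n+1})$, and
\[
\chi(S[1])\leq 3\leq\delta\leq\chi(S[0]).
\]
Change the values $c(B)$ from $1$ to $0$, one at a time. Each step replaces the $\STS(9)$ on $B\times\Z_3$, so by Lemma~\ref{switch} it raises the chromatic number by at most one. The first system in this sequence with chromatic number at least $\delta$ is therefore $\delta$-chromatic.
\end{proof}

To reach all large orders, we make the same changes inside a larger system. A Kirkman triple system $T$ is a {\em subsystem} of another, $K$, if each parallel class of $T$ is contained in a parallel class of $K$. Replacing $T$, class by class, with any Kirkman triple system on the same points again gives a Kirkman triple system. Note that the systems placed on the sets $G\cup I$ in Lemma~\ref{fill} are subsystems of the result.

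\begin{proof}[Proof of Theorem~\ref{main3}]
Fix an odd $n\geq 5$ such that $S=\AG(n,3)$ has $\chi(S)\geq\delta$. Call $m$ {\em good} if some rainbow $\KTS(6m+3)$ has $S[1]$ as a subsystem. If $m$ is good, then changing this subsystem step by step to $S[0]$, exactly as above, produces a $\delta$-chromatic $\KTS(6m+3)$.

The integer $m_0=(3^n-1)/2$ is good, is coprime to $6$, and exceeds $24$. By Lemmas~\ref{fill} and~\ref{large} and Theorem~\ref{main1}, if $t\geq5$ is coprime to $6$, $0\leq s\leq t$, and either $s$ or $t$ is good, then $4t+s$ is good. Taking $t=m_0$ shows that all integers in $[4m_0,5m_0]$ are good. Given $m\geq 25m_0$, choose $s$ in this interval with $m-s\equiv 4\pmod{24}$, and put $t=(m-s)/4$. Then $t\equiv1\pmod 6$ and $t\geq 5m_0\geq s$, so $m$ is good.
\end{proof}

\section{Conclusion}

The tripling $S[c]$ underlies all three theorems. It is resolvable for every $c$, yet it is rainbow when $c=1$ and needs at least as many colours as $S$ when $c=0$.

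Let $v_0(\delta)$ be the least order from which $\delta$-chromatic Kirkman triple systems exist for all $v\equiv3\pmod 6$. Theorem~\ref{main1} gives $v_0(3)=9$, and Theorem~\ref{main3} shows that $v_0(\delta)$ is always finite. Our argument makes no attempt at a good bound, and it leaves open the conjecture in~\cite{BCDP} that $v_0(4)\leq 33$.

\begin{question}
How quickly does $v_0(\delta)$ grow? Is it within a constant factor of the corresponding threshold for Steiner triple systems?
\end{question}

\end{document}
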